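\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Cok}^0}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\GoF}{\mathbf{G}^0\mathbf{F}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\GP}{\mbox{-}\mathrm{GProj}}
\newcommand{\sGP}{\mbox{-}\underline{\mathrm{GProj}}}
\newcommand{\sGp}{\mbox{-}\underline{\mathrm{Gproj}}^{<+\infty}}

\begin{document}

\title{A short proof of the module factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.-W.~Chen describes, in terms of module factorizations, the stable category of Gorenstein projective modules over the quotient of any ring by a regular normal element. We give a short proof that needs no change-of-rings theorem. One exact sequence of Hom groups shows that the cokernel functor is well defined, dense and fully faithful.
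\end{abstract}

\maketitle

\section{Introduction}

Matrix factorizations go back to Eisenbud's work \cite{Eis} on free resolutions over hypersurfaces. Chen \cite{Chen24} extended the theory to arbitrary modules over arbitrary rings. The aim of this paper is to simplify the proof of Chen's theorem, keeping its full generality. We state the theorems first, and then compare the proofs.

\subsection{Factorization theorems}

The prototype is the following result; see \cite[Section~6]{Eis} and \cite[Chapter~7]{Yos}.

\vskip 5pt
\noindent{\bf Theorem~A.} (Eisenbud) \emph{For a nonzero element $\omega$ of a regular local ring $S$, taking cokernels identifies the stable category of matrix factorizations of $\omega$ with the stable category of maximal Cohen-Macaulay $S/(\omega)$-modules.}
\vskip 5pt

A global form is found in \cite{Orl}, and noncommutative forms in \cite{CCKM,MU}.

From now on, $A$ is any ring, modules are left modules, and $\omega\in A$ is a non-zero-divisor on both sides with $A\omega=\omega A$. Put $\bar A=A/(\omega)$, and let $\sigma$ be the automorphism of $A$ defined by $\omega a=\sigma(a)\omega$. The twist ${}^\sigma M$ of a module $M$ is the group $M$ with the action $a\cdot m=\sigma(a)m$. Multiplication by $\omega$ is then an $A$-linear map $\omega_M\colon M\to{}^\sigma M$.

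We use the definitions of \cite{Chen24}. A \emph{module factorization} $X$ consists of $A$-linear maps $d_X^0\colon X^0\to X^1$ and $d_X^1\colon X^1\to{}^\sigma X^0$ with
\[
d_X^1\circ d_X^0=\omega_{X^0}\quad\mbox{and}\quad {}^\sigma d_X^0\circ d_X^1=\omega_{X^1}.
\]
A morphism $f\colon X\to Y$ is given by $A$-linear maps $f^i\colon X^i\to Y^i$ commuting with $d^0$ and $d^1$. It is \emph{p-null-homotopical} if
\begin{equation}\label{eq:homotopy}
f^0=h^1\circ d_X^0+{}^{\sigma^{-1}}d_Y^1\circ h^0
\quad\mbox{and}\quad
f^1=d_Y^0\circ h^1+{}^\sigma h^0\circ d_X^1
\end{equation}
for some $h^0\colon X^0\to{}^{\sigma^{-1}}Y^1$ and $h^1\colon X^1\to Y^0$ that factor through projective $A$-modules. The cokernel of $d_X^0$ is an $\bar A$-module, written $\Cok(X)$.

Module factorizations form an abelian category $\F=\F(A;\omega)$, where exactness is checked on components. It has full subcategories
\[
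\MF\subseteq\GoF\subseteq\GF.
\]
Here $X$ lies in $\GF$ if both components are Gorenstein projective, in $\GoF$ if in addition $X^1$ is projective, and in $\MF$ if both components are finitely generated projective. Underlining these symbols means factoring out the p-null-homotopical morphisms. For a ring $R$, we write $R\GP$ for the category of all Gorenstein projective $R$-modules, and $R\sGP$ for its stable category.

The main theorem of \cite{Chen24} reads as follows.

\vskip 5pt
\noindent{\bf Theorem~1 (= Theorem~\ref{thm:main}).} (Chen) \emph{Taking cokernels gives a triangle equivalence}
\[
\Cok\colon\underline{\GoF}\stackrel{\sim}\longrightarrow\bar A\sGP.
\]

It has two companions in \cite{Chen24}, which we reprove as well. Let $\mathcal N\subseteq\underline{\GF}$ consist of the objects isomorphic to some $X\in\GF$ with $d_X^0$ an identity map. Let $\bar A\sGp\subseteq\bar A\sGP$ consist of the totally reflexive $\bar A$-modules that have finite projective dimension over $A$.

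\vskip 5pt
\noindent{\bf Theorem~2 (= Theorem~\ref{thm:quot}).} (Chen) \emph{Taking cokernels gives a triangle equivalence from the Verdier quotient $\underline{\GF}/\mathcal N$ to $\bar A\sGP$.}

\vskip 5pt
\noindent{\bf Theorem~3 (= Theorem~\ref{thm:fin}).} (Chen) \emph{Taking cokernels gives a triangle equivalence from $\underline{\MF}$ to $\bar A\sGp$.}
\vskip 5pt

A commutative, finitely generated form of Theorem~1 appears in \cite{BFNS}. For factorizations with more factors see \cite{SZ,FS}, and for regular sequences see \cite{Chen25}.

\subsection{The proofs}

The difficulty in Theorem~1 is to move Gorenstein projectivity between $A$ and $\bar A$. In \cite{Chen24} this is done in advance, by the following change-of-rings theorem.

\vskip 5pt
\noindent{\bf Theorem~B.} (\cite[Theorem~2.8]{Chen24}) \emph{An $\bar A$-module lies in $\bar A\GP$ exactly when its first syzygy over $A$ lies in $A\GP$.}
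\vskip 5pt

Its proof compares left projective approximations over the two rings, transfers the vanishing of $\Ext$ by induction, and then builds coresolutions, with a separate construction for each implication. The earlier commutative version \cite[Theorem~4.1]{BM} uses strongly Gorenstein projective modules, Rees's theorem and iterated pushouts. The other ingredient of Theorem~1, the Frobenius structure on $\GF$, has since received direct proofs in \cite[Proposition~4.4]{Chen25} and \cite{FS}. These papers leave the first difficulty in place: \cite{Chen25} builds on \cite{Chen24}, and \cite[Section~1]{FS} takes the change-of-rings property as a hypothesis.

Our observation is that Theorem~B can be skipped. The Frobenius structure, which is needed anyway to state Theorem~1, already gives each $X\in\GF$ a complete resolution. The cokernel of that resolution is a complete resolution of $\Cok(X)$. To see this, we apply to complexes the same lifting lemma that proves full faithfulness (Lemma~\ref{lem:lift}). The outcome, Proposition~\ref{prop:key}, is an ``if and only if'' statement, and its other implication gives density. No comparison of approximations or of higher $\Ext$ groups is needed, and Theorem~B follows afterwards as Corollary~\ref{cor:syzygy}.

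The simplification lies in this way of combining the ingredients, most of which are known. Section~2 reproves known facts for completeness. The lifting lemma and its use for full faithfulness are classical \cite{Eis,Yos}; in the present setting see \cite[Proposition~5.3 and Lemma~5.4]{Chen24}. In each degree, the sequence \eqref{eq:rees} is the lowest case of Rees's isomorphism \cite{Rees}. Our density argument performs the horseshoe constructions of \cite{BM,Chen24} in all degrees at once. For commutative rings, totally acyclic complexes over a ring and over its quotient are compared in \cite{BJM1,BJM2}, and are related to factorizations in \cite{BT}.

Section~2 sets up the Frobenius structure, and Section~3 proves Theorem~1. Theorems~2 and~3 are derived in Sections~4 and~5.

\section{The Frobenius categories of factorizations}

In this section, we rewrite factorizations as inclusions of modules, and check that $\GF$ and $\GoF$ are Frobenius categories.

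\subsection{Gorenstein projective modules}

Let $R$ be a ring. An acyclic complex $C$ of projective $R$-modules is \emph{totally acyclic} if $\Hom_R(C,P)$ is acyclic for all projective $P$. The modules isomorphic to a cocycle $Z^0(C)$ of such a complex are called \emph{Gorenstein projective} \cite{EJ}. They are called \emph{totally reflexive} if all $C^n$ can be chosen finitely generated.

By definition, a Gorenstein projective module $G$ embeds in a projective module with Gorenstein projective cokernel, and $\Ext^1_R(G,P)=0$ for projective $P$. This vanishing shows that an acyclic complex of projective modules is totally acyclic once all its cocycles are Gorenstein projective.

The proof of Theorem~1 quotes only the following two general results.
\begin{enumerate}
\item[(G)] The class $R\GP$ is closed under extensions, kernels of epimorphisms and direct summands \cite[Theorem~2.5]{Holm}. In particular, it is a Frobenius exact category, with the projective modules as its projective-injective objects.
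\item[(H)] The stable category of a Frobenius exact category is triangulated, with triangles coming from short exact sequences. An exact functor between Frobenius categories that preserves projective objects induces a triangle functor \cite[I.2]{Hap}.
\end{enumerate}

\subsection{Module factorizations as pairs}

Call an $A$-module $M$ \emph{$\omega$-torsionfree} if $\omega_M$ is injective. Submodules of projective modules have this property, hence so do Gorenstein projective modules. For such $M$, multiplication by $\omega$ is an isomorphism
\begin{equation}\label{eq:twist}
{}^{\sigma^{-1}}M\stackrel{\sim}\longrightarrow\omega M.
\end{equation}
Twisting is an autoequivalence of the module category. So, as $P$ runs through the (finitely generated) projective modules, so does $\omega P$, up to isomorphism.

By a \emph{pair} $X=(X^0\subseteq X^1)$ we mean an $\omega$-torsionfree module $X^1$ with a submodule $X^0$ containing $\omega X^1$. It is a module factorization, with $d_X^0$ the inclusion and $d_X^1(x)=\omega x$. Conversely, let $X$ be a factorization with $\omega$-torsionfree components. The first defining identity makes $d_X^0$ injective. Once $d_X^0$ is viewed as an inclusion, the second says that $d_X^1(x)=\omega x$. We therefore treat all objects of $\GF$ as pairs; compare \cite{BFNS,FS}.

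A morphism of pairs $X\to Y$ is simply an $A$-linear map $f\colon X^1\to Y^1$ with $f(X^0)\subseteq Y^0$. We have $\Cok(X)=X^1/X^0$, and by the snake lemma $\Cok$ preserves short exact sequences of pairs.

An $\omega$-torsionfree module $M$ gives the pairs $\theta^0(M)=(M\subseteq M)$ and $\theta^1(M)=(\omega M\subseteq M)$. For any pair $X$, there are natural identifications
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_\F(\theta^0(M),X)&=\Hom_A(M,X^0), &\ \Hom_\F(X,\theta^0(M))&=\Hom_A(X^1,M),\\
\Hom_\F(\theta^1(M),X)&=\Hom_A(M,X^1), &\ \Hom_\F(X,\theta^1(M))&=\Hom_A(X^0,\omega M).
\end{aligned}
\end{equation}
Only the last one, given by restriction, needs an argument. Any $g\colon X^0\to\omega M$ has exactly one extension $\tilde g\colon X^1\to M$, determined by
\[
\omega\,\tilde g(x)=g(\omega x).
\]
This map is $A$-linear, because $\omega\,\tilde g(ax)=\sigma(a)g(\omega x)=\omega a\,\tilde g(x)$.

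\subsection{The Frobenius structure}

The categories $\GF$, $\GoF$ and $\MF$ are closed under extensions in $\F$, so they are exact categories. Call a pair \emph{standard} if it equals $\theta^0(P)\oplus\theta^1(Q)$ with $P$ and $Q$ projective. Its components are projective $A$-modules, and its cokernel $Q/\omega Q$ is a projective $\bar A$-module.

The next result is from \cite[Sections~3--5]{Chen24}. For the Frobenius property we follow the direct argument of \cite[Section~4]{Chen25} and \cite{FS}.

\begin{prop}\label{prop:frob}
Both $\GF$ and $\GoF$ are Frobenius categories, whose projective-injective objects are the direct summands of standard pairs. A morphism in $\GF$ factors through a standard pair if and only if it is p-null-homotopical.
\end{prop}

\begin{proof}
Standard pairs are projective and injective in both categories, by \eqref{eq:adj} and (G). Let $X\in\GF$. Choose projective modules $P,Q,P',Q'$, epimorphisms $P\to X^0$ and $Q\to X^1$, and monomorphisms $X^1\to P'$ and $X^0\to\omega Q'$ with Gorenstein projective cokernels. By \eqref{eq:adj}, these four maps give exact sequences in $\F$:
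\begin{equation}\label{eq:res}
\begin{gathered}
0\longrightarrow U\longrightarrow\theta^0(P)\oplus\theta^1(Q)\longrightarrow X\longrightarrow0,\\
0\longrightarrow X\longrightarrow\theta^0(P')\oplus\theta^1(Q')\longrightarrow V\longrightarrow0.
\end{gathered}
\end{equation}
The components of $V$ fit into exact sequences
\[
0\to P'\to V^0\to\omega Q'/X^0\to0
\quad\mbox{and}\quad
0\to Q'\to V^1\to P'/X^1\to0.
\]
Hence $U$ and $V$ lie in $\GF$ by (G). If $X^1$ is projective, both sequences \eqref{eq:res} split in the component with index $1$, so $U$ and $V$ lie in $\GoF$. Thus both categories have enough projectives and enough injectives. If $X$ is projective or injective, one of the sequences \eqref{eq:res} splits, and $X$ is a summand of a standard pair. This proves the first assertion.

For the second, use \eqref{eq:twist} to replace $h^0$ by $g=\omega h^0\colon X^0\to\omega Y^1$. Then \eqref{eq:homotopy} becomes the single equation $f=h^1+\tilde g$ between maps $X^1\to Y^1$. By \eqref{eq:adj}, the morphisms $X\to Y$ factoring through $\theta^0(P)$ are the maps $h^1\colon X^1\to Y^0$ factoring through $P$. Likewise, since $\Hom_A(Q,Y^1)=\Hom_A(\omega Q,\omega Y^1)$, those factoring through $\theta^1(Q)$ are the maps $\tilde g$ with $g$ factoring through $\omega Q$.
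\end{proof}

By (H), the categories $\underline{\GoF}\subseteq\underline{\GF}$ are triangulated, and the inclusion is a triangle functor.

\section{The cokernel functor}

In this section, we deduce Theorem~1 from the following lifting lemma.

\begin{lem}\label{lem:lift}
For pairs $X$ and $Y$ with $X^1$ projective, there is a natural exact sequence
\[
0\longrightarrow\Hom_A(X^1,Y^0)\longrightarrow\Hom_\F(X,Y)\xrightarrow{\ \Cok\ }\Hom_{\bar A}(X^1/X^0,Y^1/Y^0)\longrightarrow0.
\]
\end{lem}

\begin{proof}
A morphism induces zero on the quotients exactly when its image lies in $Y^0$. Since $X^1$ is projective, any map $X^1/X^0\to Y^1/Y^0$ lifts to a map $X^1\to Y^1$, and a lift carries $X^0$ into $Y^0$.
\end{proof}

Applied to complexes, the lemma transfers total acyclicity in both directions.

\begin{prop}\label{prop:key}
Let $C$ be a totally acyclic complex over $A$. Let $K\subseteq C$ be a subcomplex of projective $A$-modules such that $E=C/K$ is a complex of projective $\bar A$-modules. Then $K$ is totally acyclic over $A$ if and only if $E$ is totally acyclic over $\bar A$. In this case, $Z^0(E)\simeq Z^0(C)/Z^0(K)$.
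\end{prop}

\begin{proof}
As $C$ is acyclic, $K$ is acyclic if and only if $E$ is. In that case $H^1(K)=0$ gives the formula for $Z^0(E)$.

Let $P$ be a projective $A$-module. Apply Lemma~\ref{lem:lift} to the pairs $X=(K^n\subseteq C^n)$ and $Y=\theta^1(P)$. By \eqref{eq:adj}, we get an exact sequence of complexes
\begin{equation}\label{eq:rees}
0\longrightarrow\Hom_A(C,\omega P)\longrightarrow\Hom_A(K,\omega P)\longrightarrow\Hom_{\bar A}(E,P/\omega P)\longrightarrow0.
\end{equation}
The first complex is acyclic, so the second is acyclic if and only if the third is. This suffices, since each projective $A$-module is isomorphic to some $\omega P$, and each projective $\bar A$-module is a summand of some $P/\omega P$.
\end{proof}

\begin{thm}\label{thm:main}
The functor $\Cok$ induces a triangle functor $\underline{\GF}\to\bar A\sGP$, whose restriction
\[
\Cok\colon\underline{\GoF}\longrightarrow\bar A\sGP
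\]
is a triangle equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: the functor is well defined.} Let $X\in\GF$. Splicing sequences of the form \eqref{eq:res} gives an acyclic complex $T$ of standard pairs, with $Z^0(T)=X$ and all cocycles in $\GF$. Its two components $K\subseteq C$ are acyclic complexes of projective $A$-modules with Gorenstein projective cocycles, so both are totally acyclic. The terms of $C/K$ are projective over $\bar A$. By Proposition~\ref{prop:key}, the complex $C/K$ is totally acyclic, with zeroth cocycle $X^1/X^0$.

We thus have a functor $\Cok\colon\GF\to\bar A\GP$. It is exact and preserves projective objects, so it induces a triangle functor by (H).

\vskip 3pt
\emph{Step 2: the restriction is dense.} Let $N=Z^0(E)$ with $E$ totally acyclic over $\bar A$. Choose epimorphisms $p^n\colon F^n\to E^n$ from free $A$-modules. Let $C$ be the complex with $C^n=F^n\oplus F^{n-1}$ and differential $(x,y)\mapsto(0,x)$. It is contractible, hence totally acyclic, and $Z^0(C)=F^{-1}$ is free. Let $K$ be the kernel of the surjective chain map
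\[
C\longrightarrow E,\qquad(x,y)\longmapsto p^n(x)+d_E\,p^{n-1}(y).
\]
Each $E^n$ is a summand of some $P/\omega P$ with $P$ projective, so it has projective dimension at most one over $A$. Hence each $K^n$ is projective. By Proposition~\ref{prop:key}, the complex $K$ is totally acyclic, and the pair $(Z^0(K)\subseteq Z^0(C))$ is an object of $\GoF$ with cokernel $N$.

\vskip 3pt
\emph{Step 3: the restriction is fully faithful.} It is full by Lemma~\ref{lem:lift}. Let $f\colon X\to Y$ be a morphism in $\GoF$ such that $\Cok(f)$ factors through a projective $\bar A$-module. Take an epimorphism $\pi\colon W\to Y$ from a standard pair. Then $\Cok(f)$ factors through the epimorphism $\Cok(\pi)$. By Lemma~\ref{lem:lift}, there is $g\colon X\to W$ with $\Cok(f-\pi g)=0$. So $f-\pi g$ maps $X^1$ into $Y^0$, and therefore factors through $\theta^0(X^1)$. Thus $f$ factors through the standard pair $W\oplus\theta^0(X^1)$, and vanishes in $\underline{\GoF}$.
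\end{proof}

As a by-product we recover Theorem~B, in the stronger form of \cite[Theorem~2.13]{Chen24}. It is not used below.

\begin{cor}\label{cor:syzygy}
Let $G\in A\GP$, and let $L$ be a submodule containing $\omega G$. Then $L\in A\GP$ if and only if $G/L\in\bar A\GP$.
\end{cor}

\begin{proof}
Step~1 gives the ``only if'' part. Conversely, Step~2 gives $X\in\GoF$ with $X^1/X^0\simeq G/L$. The pullback of $G\to G/L\leftarrow X^1$ is an extension of $G$ by $X^0$. It is also isomorphic to $L\oplus X^1$, as $X^1$ is projective. Now apply (G).
\end{proof}

\section{A Verdier quotient}

In this section, we prove Theorem~2. In place of the recollement of \cite[Section~6]{Chen24}, we use one explicit exact sequence and the following fact \cite[Chapitre~II, Proposition~2.3.3]{Ver}.
\begin{enumerate}
\item[(V)] Let $\mathcal S$ be a triangulated subcategory of a triangulated category $\mathcal T$. If $\Hom_{\mathcal T}(X,\mathcal S)=0$, then $\Hom_{\mathcal T}(X,Y)\to\Hom_{\mathcal T/\mathcal S}(X,Y)$ is bijective for every $Y$.
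\end{enumerate}

The functor $\theta^0\colon A\GP\to\GF$ is full and exact, and preserves projective objects. It induces a full triangle functor with essential image $\mathcal N$. Hence $\mathcal N$ is a triangulated subcategory of $\underline{\GF}$.

\begin{thm}\label{thm:quot}
The functor $\Cok$ induces a triangle equivalence $\underline{\GF}/\mathcal N\to\bar A\sGP$.
\end{thm}

\begin{proof}
Since $\Cok$ vanishes on $\mathcal N$, the equivalence in Theorem~\ref{thm:main} is a composite of triangle functors
\[
\underline{\GoF}\stackrel{J}\longrightarrow\underline{\GF}/\mathcal N\xrightarrow{\ \Cok\ }\bar A\sGP.
\]
It suffices to show that $J$ is an equivalence. For $X\in\GoF$, every morphism $X\to\theta^0(G)$ factors through the standard pair $\theta^0(X^1)$. So $J$ is fully faithful by (V).

Given $Y\in\GF$, take an epimorphism $p\colon P\to Y^1$ with $P$ projective. We have an exact sequence of pairs
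\[
0\longrightarrow\theta^0(\operatorname{Ker}p)\longrightarrow(p^{-1}(Y^0)\subseteq P)\stackrel{p}\longrightarrow Y\longrightarrow0.
\]
By (G), the module $\operatorname{Ker}p$ is Gorenstein projective, and then so is $p^{-1}(Y^0)$. Thus the middle term lies in $\GoF$, and it becomes isomorphic to $Y$ in $\underline{\GF}/\mathcal N$. So $J$ is dense.
\end{proof}

\section{The finitely generated case}

In this section, we prove Theorem~3 by tracking finite generation in the proof of Theorem~\ref{thm:main}. We also use that a Gorenstein projective module of finite projective dimension is projective \cite[Proposition~2.27]{Holm}.

For $X\in\MF$, the four maps chosen in the proof of Proposition~\ref{prop:frob} can be taken to be isomorphisms. All terms of \eqref{eq:res} then lie in $\MF$. As $\MF$ is also closed under extensions, $\underline{\MF}$ is a triangulated subcategory of $\underline{\GoF}$.

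\begin{thm}\label{thm:fin}
The functor $\Cok$ induces a triangle equivalence $\underline{\MF}\to\bar A\sGp$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we only have to identify the image of $\MF$. For $X\in\MF$, the complex $T$ in Step~1 can be chosen inside $\MF$. Hence $X^1/X^0$ is totally reflexive over $\bar A$. Its projective dimension over $A$ is at most one.

Conversely, let $N$ be a totally reflexive $\bar A$-module of finite projective dimension over $A$. In Step~2, choose all $E^n$ and $F^n$ finitely generated. Then $Z^0(C)$ is free of finite rank. Each $E^n$ is a summand of some $(A/A\omega)^r$, so it is finitely presented over $A$, and $K^n$ is finitely generated. Thus $Z^0(K)$, a quotient of $K^{-1}$, is finitely generated. It is Gorenstein projective, and it has finite projective dimension because $Z^0(C)/Z^0(K)\simeq N$. So it is projective, and $(Z^0(K)\subseteq Z^0(C))$ is an object of $\MF$ with cokernel $N$.
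\end{proof}

\end{document}
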